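# A short proof that no linear set of rank four saturates PG(2, q⁴)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoli, Borello and Marino proved that, for $q$ even and large, the least rank of a linear set whose secants cover $\mathrm{PG}(2,q^4)$ is $5$. Zullo extended this to all $q$, and Marino, Neri and Vallefuoco gave another proof. We give a proof for all $q$ that takes under a page and uses only linear algebra, the map $x\mapsto x^q$ and the pigeonhole principle. It needs no classification of linear sets and no coding theory.

## 1. Introduction

Let $K=\mathbb F_q$ and $F=\mathbb F_{q^m}$. A $K$-subspace $U\subseteq F^k$ defines the *linear set*
$$L_U=\{Fu: u\in U,\ u\neq 0\}\subseteq \mathrm{PG}(k-1,q^m)$$
of *rank* $\dim_K U$. The space $U$ is *rank $\rho$-saturating* if $\rho$ is the least integer such that every vector of $F^k$ is an $F$-linear combination of $\rho$ vectors of $U$. The least $K$-dimension of such a space is denoted by $s_{q^m/q}(k,\rho)$.

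These saturation notions are due to Bonini, Borello and Byrne [2], who proved a counting lower bound for $s_{q^m/q}(k,\rho)$. Bartoli, Borello and Marino [1] showed by a short argument that this bound is attained when $\rho$ divides $k$. Most of their paper is devoted to showing that it is not always attained. Their example is $s_{q^4/q}(3,2)$, for which the bound is $4$.

**Theorem 1.** *For every prime power $q$, we have $s_{q^4/q}(3,2)=5$.*

### Previous proofs

- **Bartoli, Borello and Marino** [1, Theorem 3.1] prove this for $q$ even and sufficiently large. They reduce to a two-parameter family of subspaces, which they treat by long eliminations and the Lang–Weil bound.

- **Zullo** [7, Theorem 3.5] proves it for all $q$. He analyses the weights of points and lines to divide the spanning linear sets of rank $4$ into three types (compare [6]). He excludes the non-scattered type by computing its size and counting the points on its secants. He puts each of the two scattered types into a normal form, using the correspondence with rank-metric codes and the theorem that MRD codes of codimension one are Gabidulin codes [3].

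- **Marino, Neri and Vallefuoco** [4] use covering lifts and clubs to determine the covering radius of one-dimensional rank-metric codes of length $n$ whose minimum distance is $1$, $2$, $\min\{m,n\}-1$ or $\min\{m,n\}$. For $m=n=4$ these four values are exhaustive. Theorem 1 then follows from the correspondence in [2] between covering radius and saturation.

### What is new

The statement of Theorem 1 is known, and our contribution is the proof. To every spanning linear set of rank $4$, whatever its type, we attach a point $D$ by one explicit formula. If the secants cover the plane, then every line through $D$ meets $L_U$. There are more such lines than points of $L_U$, so $D\in L_U$. This forces $U=(K+K\theta)\times K\times K$ for some $\theta\notin K$, and such a space fails by inspection.

This removes the division into types, the weight analysis, the secant count and the passage to codes. No result from the cited papers is used.

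Three ingredients have precedents. Comparing a space of linear forms with its Frobenius image is a standard way of recognising Gabidulin codes [3]. Detecting an uncovered point by projecting onto $\{(x,x^q)\}$ is done in [1] and [7]. The obstruction in our Step 3 is an instance of a criterion for clubs from [5], recalled in [4].

Section 2 proves Theorem 1. Section 4 proves the result of [1] for $\rho\mid k$, so that both the tightness and the non-tightness theorem have self-contained proofs here.

## 2. Proof of Theorem 1

In this section $F=\mathbb F_{q^4}$, and linear forms are $F$-linear. Recall that $x^q=x$ if and only if $x\in K$.

### The lower bound

Suppose that $U\subseteq F^3$ is a $K$-subspace of dimension at most $4$, and that every $p\in F^3$ can be written as
$$p=\lambda u+\mu v,\qquad \lambda,\mu\in F,\quad u,v\in U. \tag{1}$$
Then $U$ spans $F^3$ over $F$. By enlarging $U$, we may assume that $\dim_K U=4$. In (1) we may always take $u,v$ to be $K$-independent, by replacing them with a basis of a two-dimensional $K$-subspace of $U$ that contains them.

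**Step 1.** *There is a point $D$ of the plane such that, for every linear form $f$ vanishing at $D$, some linear form $f'$ satisfies*
$$f'(u)=f(u)^q\qquad\text{for all }u\in U. \tag{2}$$

Choose an $F$-basis of $F^3$ inside $U$. In these coordinates $U=K^3+Ka$, where $a=(a_1,a_2,a_3)\notin K^3$. Define $d\in F^3$ by
$$d_i^{\,q}=a_i^q-a_i\qquad(i=1,2,3).$$
Then $d\neq0$, and we put $D=Fd$. Given $f(x)=\sum c_ix_i$, let $f'(x)=\sum c_i^qx_i$. The $K$-linear map $u\mapsto f(u)^q-f'(u)$ vanishes on $K^3$. Its value at $a$ is $\sum c_i^q(a_i^q-a_i)=f(d)^q$. Hence (2) holds whenever $f(d)=0$.

**Step 2.** *The point $D$ belongs to $L_U$.*

Let $f=0$ be any line through $D$. Choose $p\neq0$ in $F^3$ with $f(p)=f'(p)=0$, and write it as in (1), with $u,v$ independent over $K$. By (2), the elements $x=f(u)$ and $y=f(v)$ satisfy
$$\lambda x+\mu y=0,\qquad \lambda x^q+\mu y^q=0 .$$
Since $(\lambda,\mu)\ne(0,0)$, we get $xy^q=x^qy$. Thus $y=0$ or $x/y\in K$, so $f$ vanishes on a nonzero $K$-linear combination of $u$ and $v$.

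Therefore each of the $q^4+1$ lines through $D$ meets $L_U$. As $|L_U|<|U|=q^4$, two of these lines contain the same point of $L_U$. That point is $D$.

**Step 3.** *Contradiction.*

By Step 2, we can choose a new $F$-basis $e_1,e_2,e_3$ inside $U$ with $D=Fe_1$. Let $X,Y,Z$ be its coordinate forms. The form $Y$ vanishes at $D$, and (2) gives $Y'(e_i)=Y(e_i)^q=Y(e_i)$ for each $i$. Hence $Y'=Y$, and (2) now says that $Y(U)\subseteq K$. Likewise $Z(U)\subseteq K$.

In the new coordinates we therefore have $K^3\subseteq U\subseteq F\times K\times K$. Since $\dim_KU=4$, it follows that
$$U=A\times K\times K,\qquad A=K+K\theta,\quad \theta\notin K .$$
Choose $\eta\in F$ outside $K+K\theta+K\theta^2$, which is possible because $\dim_KF=4$. Apply (1) to $p=(\eta,1,\theta)$. The last two coordinates show that $1,\theta\in K\lambda+K\mu$, so $K\lambda+K\mu=A$. The first coordinate then gives
$$\eta\in\lambda A+\mu A\subseteq K+K\theta+K\theta^2,$$
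a contradiction. Hence $s_{q^4/q}(3,2)\geq5$.

### The upper bound

We use the example of [1, Section 3] and [7, Example 3.1], namely the five-dimensional space
$$W=\{(x,x^q,t):x\in F,\ t\in K\}.$$
The set $L_W$ contains the $q^4$ points $(x:x^q:1)$. For any $\theta\in F\setminus K$, it also contains the two distinct points $(1:1:0)$ and $(1:\theta^{q-1}:0)$.

A point outside $L_W$ lies on only $q^4+1$ lines, so one of these lines contains two points of $L_W$. Thus every vector of $F^3$ is a combination of two vectors of $W$. One vector does not always suffice, since $(1:0:0)\notin L_W$. So $W$ is rank $2$-saturating, and $s_{q^4/q}(3,2)\leq5$. ∎

## 3. Finding an uncovered point

The proof is constructive. Let $U$ have dimension $4$ and span $F^3$. If $D\in L_U$, Step 3 exhibits a point on no secant. Otherwise some line $f=0$ through $D$ misses $L_U$, and Step 2 shows that a common zero of $f$ and $f'$ lies on no secant.

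For illustration, here is the outcome for the two scattered normal forms of [7]. In the second row, $H$ is a three-dimensional $K$-subspace of $F$ and $\gamma\in F\setminus H$.

| $U$ | $D$ | $f$ | $f'$ | uncovered point |
|---|---|---|---|---|
| $\{(x,x^q,x^{q^2}):x\in F\}$ | $(0:0:1)$ | $X$ | $Y$ | $(0:0:1)$ |
| $\{(x,x^q,t):x\in H,\ t\in K\}$ | $(0:1:0)$ | $X-\gamma Z$ | $Y-\gamma^qZ$ | $(\gamma:\gamma^q:1)$ |

The arXiv version of [7] uses the point $(0:0:1)$ for both forms. For the second form that point belongs to $L_U$, and the table supplies a replacement.

## 4. The case where ρ divides k

Now let $F=\mathbb F_{q^m}$. The construction below and its use of the Moore matrix are those of [1]. We only shorten the verification, and replace the appeals to the bound of [2] by direct arguments that are uniform in $q$.

**Theorem 2** ([1, Theorem 2.1]). *Let $1\le\rho\le m$ and $t\ge1$, and put $G=\{(x,x^q,\dots,x^{q^{\rho-1}}):x\in F\}$. Then $U=G^{t-1}\times K^\rho$ is rank $\rho$-saturating in $F^{\rho t}$, and*
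$$s_{q^m/q}(\rho t,\rho)=m(t-1)+\rho .$$

*Proof.* Given $p\in F^{\rho t}$, choose $K$-independent elements $\lambda_1,\dots,\lambda_\rho\in F$ whose $K$-span $\Lambda$ contains the last $\rho$ coordinates of $p$. The last block of $p$ then lies in $\sum_i\lambda_iK^\rho$. To obtain $p\in\sum_i\lambda_iU$, it suffices to show that $\sum_i\lambda_iG=F^\rho$. That is, we must solve
$$\sum_{i=1}^{\rho}\lambda_ix_i^{q^j}=y_j\qquad(0\le j<\rho)$$
for arbitrary $y_j\in F$.

Raise the $j$-th equation to the power $q^{\rho-1-j}$. This gives an equivalent square linear system in the unknowns $x_i^{q^{\rho-1}}$, with matrix $(\lambda_i^{q^{\rho-1-j}})_{j,i}$. A nontrivial relation among its rows would give a nonzero polynomial $\sum_{h<\rho}c_hT^{q^h}$ vanishing on all $q^\rho$ elements of $\Lambda$. Its degree makes this impossible, so the system is solvable.

If $p$ is a combination of $r$ vectors of $U$, then its last $\rho$ coordinates lie in the $K$-span of the $r$ coefficients. Choosing these coordinates $K$-independent forces $r\ge\rho$. Hence $U$ is rank $\rho$-saturating, and its dimension is $m(t-1)+\rho$.

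Conversely, take any rank $\rho$-saturating subspace of $F^{\rho t}$, of dimension $n$. It spans $F^{\rho t}$, so $n\ge\rho$. The $F$-spans of its $\rho$-dimensional $K$-subspaces cover $F^{\rho t}$, and each span has at most $q^{m\rho}$ elements. Counting these subspaces and using $q^i-1\ge q^{i-1}$, we obtain
$$q^{m\rho(t-1)}\le\prod_{i=1}^{\rho}\frac{q^{n-\rho+i}-1}{q^i-1}<q^{\rho(n-\rho+1)} .$$
Thus $m(t-1)<n-\rho+1$, that is, $n\ge m(t-1)+\rho$. ∎
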